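\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Powers of the Vandermonde Determinant Modulo $p$ and\\
$F$-Pure Thresholds of Reflection Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p$ and all $a,n,N$, we decide whether the $a$th power of the Vandermonde determinant lies in the ideal $(x_1^N,\dots,x_n^N)$ in characteristic $p$. The answer is a recursion on base $p$ digits, which comes from a congruence for coefficients of the Dyson product. It gives the $F$-pure thresholds of the braid arrangement and of the discriminant in every rank and every characteristic, and those of the arrangements of types $\mathsf B$, $\mathsf C$ and $\mathsf D$ in every odd characteristic. For all these arrangements the threshold depends only on $p$ and the Coxeter number.
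\end{abstract}

{\small \emph{Mathematics Subject Classification}. Primary 13A35, secondary 05A19, 14N20.}

{\small \emph{Key words}. $F$-pure threshold, braid arrangement, discriminant, Dyson product, constant term}

\section{Introduction}

\subsection{Notation}
We fix a prime $p$, and $q$ always stands for a power $p^e$ with $e\ge0$. Polynomials have coefficients in $\FF_p$ unless another field is named. We write $[n]=\{1,\dots,n\}$ and
\begin{align*}
&\Delta(S):=\prod_{i<j,\ i,j\in S}(x_i-x_j),\qquad \Delta_n:=\Delta([n]),\\
&D_n:=\prod_{1\le i\ne j\le n}\Big(1-\frac{x_i}{x_j}\Big)=\pm\frac{\Delta_n^2}{(x_1\cdots x_n)^{n-1}}\qquad\text{(Dyson product)},\\
&\mm^{[q]}:=\text{the ideal generated by the $q$th powers of the variables},\\
&\CT f:=\text{the constant term of the Laurent polynomial $f$}.
\end{align*}
The two quantities that we compute are, for integers $a\ge0$ and $n\ge1$,
\begin{align*}
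E(a,n)&:=\min\{\max_i\alpha_i : x^\alpha\text{ occurs in }\Delta_n^a\text{ modulo }p\},\\
M(a,q)&:=\sup\{n: E(a,n)<q\}.
\end{align*}
Thus $\Delta_n^a\in(x_1^N,\dots,x_n^N)$ if and only if $N\le E(a,n)$. The function $E$ is weakly increasing in both arguments, $E(a,1)=0$, and $E(a,n)\ge a(n-1)/2$. Hence $M(a,q)\ge1$, and $M(a,q)$ is finite unless $a=0$.

\subsection{Main results}
The following is the equal parameter case of an identity conjectured by Dyson \cite{dyson} in 1962 and proved by Gunson \cite{gunson} and Wilson \cite{wilson}.

\begin{thm}[Dyson's identity]\label{t-dyson}
Over the integers, $\CT D_n^k=(nk)!/(k!)^n$ for all $k\ge0$.
\end{thm}

So $E(2k,n)=k(n-1)$ exactly when this multinomial coefficient is prime to $p$. For a fixed $p$ this rarely happens, and the identity does not tell us which monomials of $\Delta_n^{2k}$ survive in the other cases.

That question controls the basic invariant of the singularity $\Delta_n=0$ in characteristic $p$. For a nonzero polynomial $f$ vanishing at the origin, put
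\[
\nu_f(q):=\max\{a: f^a\notin\mm^{[q]}\},\qquad \fpt(f):=\lim_{q\to\infty}\frac{\nu_f(q)}q .
\]
This is the \emph{$F$-pure threshold} of Takagi and Watanabe \cite{TW}, in the form given in \cite{MTW}. For a polynomial with integer coefficients it tends to the log canonical threshold as $p\to\infty$ \cite{HY,MTW}, but its dependence on $p$ is hard to determine. Musta\c t\u a, Takagi and Watanabe \cite{MTW} raised the problem of understanding when it is given by rational functions of $p$ on residue classes.

Exact formulas are known for special families, such as diagonal and binomial hypersurfaces \cite{Hdiag,Hbin}, determinantal ideals \cite{MSV}, and smooth Calabi--Yau hypersurfaces \cite{BS}. There are also strong results for homogeneous isolated singularities \cite{HNWZ} and for products of linear forms in two variables \cite{HT}. These cover reflection arrangements of rank two. In higher rank the singularities are not isolated. The log canonical threshold of $\Delta_n$ is $2/n$ \cite{Mus}, but to our knowledge $\fpt(\Delta_n)$ has not been determined for any $n\ge4$ as a function of $p$.

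Our main result computes $E(a,n)$ in all cases.

\begin{thm}[Main Theorem]\label{t-main}
Let $0\le k<p$ and $0\le a<2q$, and put $m=M(a,q)$. Write
\begin{equation}\label{e-sb}
n=sm+b,\qquad s\ge0,\quad 1\le b\le m,
\end{equation}
where $s=0$ and $b=n$ if $m=\infty$. Then $E(2kq+a,n)<pq$ if and only if $kn+s<p$, and in that case
\begin{equation}\label{e-main}
E(2kq+a,n)=\big(k(n-1)+s\big)q+E(a,b).
\end{equation}
\end{thm}

The recursion starts at $q=1$, where $M(0,1)=\infty$, $M(1,1)=1$ and $E(0,n)=E(1,1)=0$. The case $k=0$ gives $M(a,pq)=pM(a,q)$, so every pair $(a,n)$ is reached.

Define numbers $\theta_n$ as follows. Let $\theta_1=2$. For $n\ge2$, write $p=kn+r$ with $k\ge0$ and $1\le r\le n$, and let
\begin{equation}\label{e-theta}
\theta_n=\frac2n\quad\text{if }r=1,\qquad\qquad
\theta_n=\frac{2k+\theta_{\lceil n/r\rceil}}p\quad\text{if }r>1 .
\end{equation}

\begin{thm}[Type $\mathsf A$]\label{t-A}
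For every prime $p$ and every $n\ge2$ we have $\fpt(\Delta_n)=\theta_n$. This equals the log canonical threshold $2/n$ if and only if $n=p^jn'$ with $j\ge0$ and $n'\mid p-1$.
\end{thm}

It follows from \eqref{e-theta} that, for $p>n$, the threshold is a polynomial in $1/p$ on each residue class modulo $n!$. The class of $p$ modulo $n$ is not enough. For example, when $p>5$,
\[
\fpt(\Delta_5)=\frac25-\frac2{15p}\ \text{ if } p\equiv7\ (\mathrm{mod}\ 15),\qquad
\fpt(\Delta_5)=\frac25-\frac2{15p}-\frac1{3p^2}\ \text{ if } p\equiv2\ (\mathrm{mod}\ 15).
\]

The Coxeter number of $\mathsf A_{n-1}$ is $n$. The other classical types obey the same rule.

\begin{thm}[Types $\mathsf B$, $\mathsf C$, $\mathsf D$]\label{t-BD}
For every odd prime $p$ and every $n\ge2$,
\[
\fpt\Big(x_1\cdots x_n\prod_{i<j}(x_i^2-x_j^2)\Big)=\theta_{2n},\qquad
\fpt\Big(\prod_{i<j}(x_i^2-x_j^2)\Big)=\theta_{2n-2}.
\]
\end{thm}

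Let $\Disc_n$ be the discriminant of the generic monic polynomial of degree $n$, regarded as a polynomial in its $n$ coefficients.

\begin{thm}[Discriminants]\label{t-disc}
For $n\ge2$ we have $\fpt(\Disc_n)=(1+\theta_n)/2$ if $p>n$, and $\fpt(\Disc_n)=1/2$ if $p\le n$.
\end{thm}

For $n=3<p$ these are the familiar values $5/6$ and $5/6-1/(6p)$ for the cusp. The case $a=2$ of the Main Theorem extends Alon's theorem on additive Latin transversals \cite{Alon}, which requires $n<p$.

\begin{cor}\label{c-add}
We have $E(2,n)=n-1+\lfloor\frac{n-1}{p-1}\rfloor$. Consequently, let $g_1,\dots,g_n$ be elements of $(\ZZ/p\ZZ)^d$, and let $A_1,\dots,A_n$ be subsets with at least $n+\lfloor\frac{n-1}{p-1}\rfloor$ elements each. Then there are distinct $y_i\in A_i$ such that the sums $y_i+g_i$ are also distinct.
\end{cor}

To prove the Main Theorem we write $\Delta_n^{2kq+a}=(\Delta_n^{2k})^q\Delta_n^a$ and split $\Delta_n^a$ according to the residues of its exponents modulo $q$. Each piece vanishes when $m+1$ variables coincide. We then study $\Delta_n^{2k}$ times such a piece by interpolation on a grid. For monomials that are too small, every grid point contributes zero. For one monomial at the boundary, exactly one grid point contributes.

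In Section 2 we state two main lemmas, one for the vanishing and one for the nonvanishing, and deduce all the results above from them. Section 3 collects the tools. The main lemmas are proved in Sections 4 and 5.

\section{Proofs of the theorems from two main lemmas}

We begin with a consequence of translation invariance.

\begin{lem}\label{l-shift}
For $n\ge2$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $E(a,n)\ge q$;
\item[\rm(ii)] $a+E(a,n-1)\ge q$;
\item[\rm(iii)] $\Delta_n^a\in\big((x_1-x_n)^q,\dots,(x_{n-1}-x_n)^q\big)$.
\end{itemize}
\end{lem}
\begin{proof}
The substitution $x_i\mapsto x_i+x_n$ for $i<n$ preserves $\mm^{[q]}$ and takes $\Delta_n$ to $x_1\cdots x_{n-1}\Delta_{n-1}$. So each condition says that $(x_1\cdots x_{n-1}\Delta_{n-1})^a\in(x_1^q,\dots,x_{n-1}^q)$.
\end{proof}

It is convenient to center the exponents. For $v\in\mathbb R^n$, let $c(a;v)\in\FF_p$ be the coefficient of $\prod_i x_i^{v_i+a(n-1)/2}$ in $\Delta_n^a$; it is zero if these exponents are not integers. We call $v$ \emph{optimal} for $(a,n)$ if
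\[
c(a;v)\ne0\qquad\text{and}\qquad \max_i v_i+a(n-1)/2=E(a,n).
\]
Put $v(T)=\sum_{i\in T}v_i$, and let
\begin{equation}\label{e-P}
P_n:=\{v\in\mathbb R^n: v([n])=0,\ \ v(T)\le|T|(n-|T|)\text{ for all }T\subseteq[n]\}.
\end{equation}
This permutohedron is the Minkowski sum of the segments $[\mathbf e_j-\mathbf e_i,\mathbf e_i-\mathbf e_j]$ over all $i<j$; see \cite{Post}. That description gives the following facts.
\begin{itemize}
\item[(P1)] We have $P_n=-P_n$, and $|v_i|\le n-1$ on $P_n$. If $c(a;v)\ne0$, then $v\in\frac a2P_n$.
\item[(P2)] Let $B=(B_1,\dots,B_l)$ be an ordered set partition of $[n]$. The face of $P_n$ on which \eqref{e-P} is an equality for all $T=B_1\cup\dots\cup B_j$ is $z_B+P_{|B_1|}\times\dots\times P_{|B_l|}$. Here $z_B$ takes on $B_j$ the value $\sum_{i>j}|B_i|-\sum_{i<j}|B_i|$.
\item[(P3)] If the $B_j$ are consecutive intervals and each $v^{(j)}\in\mathbb R^{B_j}$ has sum zero, then
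\[
c\big(a;\tfrac a2z_B+(v^{(1)},\dots,v^{(l)})\big)=\prod_jc(a;v^{(j)}).
\]
Indeed, to reach this face, each factor $x_i-x_j$ with $i<j$ in different blocks must contribute $x_i$.
\end{itemize}

For finite $m$ and $n=sm+b$ as in \eqref{e-sb}, define
\begin{equation}\label{e-lambda}
\lambda:=(\underbrace{s,\dots,s}_{b},\underbrace{s-1,\dots,s-1}_{m-b},\underbrace{s-2,\dots,s-2}_{b},\ \dots,\ \underbrace{-s,\dots,-s}_{b})\in\ZZ^n .
\end{equation}
The block sizes alternate between $b$ and $m-b$, and empty blocks are dropped. If $B$ is the partition of $[n]$ into these blocks, then a direct count gives
\begin{equation}\label{e-z}
z_B=m\lambda .
\end{equation}
Finally, for $a\ge1$ put
\[
\eta(a,q):=\frac q{M(a,q)}-\frac a2 .
\]
In both main lemmas, $k,a,m,n,s,b$ are as in Theorem \ref{t-main}.

\begin{lem}[Main Lemma 1]\label{l-main1}
For every $n\ge1$ we have $E(2kq+a,n)\ge\big(k(n-1)+s\big)q+E(a,b)$.
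\end{lem}

\begin{lem}[Main Lemma 2]\label{l-main2}
Assume that $a\ge1$, $\eta:=\eta(a,q)>0$ and $kn+s<p$. Let $u\in\eta P_b$ and $u'\in\eta P_{m-b}$ satisfy $c(a;u)\ne0$ and $c(a;u')\ne0$, where $u'$ is omitted if $s=0$ or $b=m$. Put
\[
v:=(u,u',u,\dots,u',u)-m\eta\lambda\in\mathbb R^n .
\]
Then $v\in\eta P_n$, $\ \max_iv_i=sm\eta+\max_iu_i$, and $c(2kq+a;v)\ne0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t-main}]
We use induction on $q$, with the hypothesis
\begin{quote}
$H(q)$: if $1\le a<2q$, then $\eta(a,q)>0$, and for each $n\le M(a,q)$ the polytope $\eta(a,q)P_n$ contains an optimal vector for $(a,n)$.
\end{quote}
$H(1)$ holds because $M(1,1)=1$. We assume $H(q)$, and prove both the theorem for $q$ and $H(pq)$. Put $A=2kq+a$.

Suppose that $kn+s\ge p$, so that $n\ge2$. If $b>1$, Main Lemma 1 for $n-1=sm+(b-1)$ gives
\[
A+E(A,n-1)\ge(kn+s)q\ge pq .
\]
If $b=1$, then $n-1=(s-1)m+m$. Since $E(a,m+1)\ge q$, Lemma \ref{l-shift} gives $a+E(a,m)\ge q$, and so
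\[
A+E(A,n-1)\ge(kn+s-1)q+a+E(a,m)\ge pq .
\]
In both cases $E(A,n)\ge pq$ by Lemma \ref{l-shift}.

Now suppose that $kn+s<p$. If $a=0$, then $c(2kq;0)=c(2k;0)\ne0$ by Theorem \ref{t-dyson}. So \eqref{e-main} holds and the zero vector is optimal. If $a\ge1$, take optimal vectors $u,u'$ from $H(q)$ and apply Main Lemma 2. Since $m\eta=q-am/2$, the largest exponent in the resulting monomial of $\Delta_n^A$ is
\[
\frac{A(n-1)}2+s\Big(q-\frac{am}2\Big)+E(a,b)-\frac{a(b-1)}2=\big(k(n-1)+s\big)q+E(a,b).
\]
By Main Lemma 1, equation \eqref{e-main} holds and $v\in\eta(a,q)P_n$ is optimal. The value \eqref{e-main} is less than $pq$ because $E(a,b)<q$. This proves the theorem for $q$.

To obtain $H(pq)$, let $A\ge1$ and take $n=M(A,pq)$. Then $p-kn\ge s+1$, so
\[
\eta(A,pq)=\frac{(p-kn)q}n-\frac a2\ge\frac{(s+1)q}n-\frac a2 .
\]
If $a=0$ this is positive. If $a\ge1$ it is at least $\eta(a,q)$, since $n\le(s+1)m$. Hence the optimal vectors found above lie in the polytopes required by $H(pq)$.
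\end{proof}

By $H(q)$ and (P1), $E(a,b)\le q(b-1)/m$ whenever $1\le a<2q$ and $b\le m=M(a,q)$. Since also $a<2q/m$, we obtain
\begin{equation}\label{e-bound}
2E(a,b)+a<2q\qquad\text{for }0\le a<2q\text{ and }b\le M(a,q),
\end{equation}
the case $a=0$ being trivial.

\begin{proof}[Proof of Theorem \ref{t-A}]
Let $\nu_n(q)$ be the largest $a<2q$ with $n\le M(a,q)$. Then $\nu_1(q)=2q-1$, and $\nu_n=\nu_{\Delta_n}$ for $n\ge2$. Let $n\ge2$ and $p=kn+r$ with $1\le r\le n$.

Consider an exponent $2k'q+a$ with $0\le k'<p$ and $0\le a<2q$. The condition $k'n+s<p$ of Theorem \ref{t-main} fails if $k'>k$. For $k'=k$ it reads $s<r$, which is equivalent to $M(a,q)\ge\lceil n/r\rceil$. Therefore
\[
\nu_n(pq)=2kq+\nu_{\lceil n/r\rceil}(q).
\]
The limits $t_n=\lim\nu_n(q)/q$ thus satisfy $t_1=2$ and $pt_n=2k+t_{\lceil n/r\rceil}$. For $r=1$ this gives $t_n=2k/(p-1)=2/n$. Hence $t_n=\theta_n$.

By induction $\theta_n\le2/n$. If $r>1$, equality holds exactly when $r\mid n$ and $\theta_{n/r}=2r/n$. Here $r\mid n$ forces $r=p$, and conversely $p\mid n$ gives $r=p$. Since $r=1$ means $n\mid p-1$, the last assertion follows by induction.
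\end{proof}

\begin{proof}[Proof of Theorem \ref{t-BD}]
Let $\varepsilon\in\{0,1\}$ and $h_n=2(n-1+\varepsilon)$. The $a$th power of $(x_1\cdots x_n)^\varepsilon\prod_{i<j}(x_i^2-x_j^2)$ lies outside $\mm^{[q]}$ if and only if $2E(a,n)+\varepsilon a<q$. By Theorem \ref{t-A} it is enough to show that, for $n\ge1$ and $0\le a<2q$,
\begin{equation}\label{e-BD}
2E(a,n)+\varepsilon a<q\iff h_n\le M(a,q).
\end{equation}
This is clear if $q=1$ or $h_n=0$. Assume it for $q$. Let $h_n>0$, so that $h_n\ge n$, and let $A=2kq+a$ with the notation of Theorem \ref{t-main}. The number $N=kh_n+2s$ is even. We show that each side of \eqref{e-BD} for $(A,pq)$ is equivalent to
\begin{equation}\label{e-cond}
N\le p-3,\qquad\text{or}\qquad N=p-1\text{ and }h_b\le m .
\end{equation}

By Theorem \ref{t-main}, the right side says that $kh_n+\lceil h_n/m\rceil\le p$, where $\lceil h_n/\infty\rceil=1$. For $m=\infty$ this is \eqref{e-cond}. For finite $m$ we have $h_n=2sm+h_b$ with $0\le h_b\le2m$, and we again get \eqref{e-cond}.

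If $kn+s\ge p$, then the left side and \eqref{e-cond} both fail. Otherwise \eqref{e-main} gives
\[
2E(A,n)+\varepsilon A=Nq+\big(2E(a,b)+\varepsilon a\big).
\]
The last bracket lies in $[0,2q)$ by \eqref{e-bound}. By induction it is less than $q$ exactly when $h_b\le m$. So the left side is also equivalent to \eqref{e-cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-disc}]
We regard $\Disc_n=\Delta_n^2$ as a polynomial in the elementary symmetric functions $\sigma_1,\dots,\sigma_n$. Let $\Phi$ be the linear map on $\FF_p[x]$ that sends $(x_1\cdots x_n)^{q-1}x^{q\gamma}$ to $x^\gamma$ and kills all other monomials. It satisfies $\Phi(g^qf)=g\Phi(f)$. Define $\Phi'$ on $\FF_p[\sigma]$ in the same way.

The map $f\,dx_1\wedge\dots\wedge dx_n\mapsto\Phi(f)\,dx_1\wedge\dots\wedge dx_n$ is the iterated Cartier operator on top forms, which does not depend on the choice of \'etale coordinates \cite[\S1.3]{BK}. The Jacobian of $\sigma_1,\dots,\sigma_n$ is $\pm\Delta_n\neq0$. Hence $\Phi(\Delta_nf)=\Delta_n\Phi'(f)$ for symmetric $f$.

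A weighted homogeneous $f\in\FF_p[\sigma]$ lies outside $(\sigma_1^q,\dots,\sigma_n^q)$ if and only if $\Phi'(fh)=1$ for some $h$. So $\Disc_n^j$ lies outside this ideal if and only if
\begin{equation}\label{e-disc}
\Phi(\Delta_n^{2j+1}h)=\Delta_n\quad\text{for some symmetric }h .
\end{equation}

Let $p$ be odd and $2j+1=q+2K$ with $K\ge0$. Then \eqref{e-disc} becomes $\Phi(\Delta_n^{2K}h)=1$, which is solvable for $K=0$. If $p>n$, any solution $h$ can be averaged over the symmetric group, so a symmetric solution exists exactly when $\Delta_n^{2K}\notin\mm^{[q]}$. The threshold is then $(1+\theta_n)/2$.

If $p\le n$ and $K\ge1$, then $\Delta_n^{2K}h$ is $\Delta_n$ times an alternating polynomial. The $n!$ terms of $\Delta_n$ contribute equally to the coefficient of $(x_1\cdots x_n)^{q-1}$, which is therefore zero. The threshold is then $1/2$.

If $p=2$, then $\Delta_n$ is itself symmetric, so $\Disc_n^{q/2}=\Delta_n^q\in(\sigma_1^q,\dots,\sigma_n^q)$. For $j=q/2-1$, the polynomial $h=\Delta_n\sigma_n^{q-1}$ solves \eqref{e-disc}. The threshold is again $1/2$.
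\end{proof}

\begin{proof}[Proof of Corollary \ref{c-add}]
Theorem \ref{t-main} with $(q,k,a)=(1,1,0)$ gives $M(2,p)=p-1$ and $E(2,n)=n-1$ for $n<p$. With $k=0$ and $q\ge p$ it gives $m=M(2,q)=q(p-1)/p$ and $E(2,sm+b)=sq+E(2,b)$ for $s<p$. Since $sq=sm+sm/(p-1)$, the formula follows by induction.

Now identify $(\ZZ/p\ZZ)^d$ with the additive group of a finite field. The polynomial $\prod_{i<j}(x_i-x_j)(x_i+g_i-x_j-g_j)$ has top degree part $\Delta_n^2$. By Lemma \ref{l-int} below, it cannot vanish on $A_1\times\dots\times A_n$ when every $|A_i|>E(2,n)$.
\end{proof}

\section{Coefficient extraction and basic lemmas}

We extract coefficients with the interpolation form of the Combinatorial Nullstellensatz, as given by Laso\'n \cite{Las} and by Karasev and Petrov \cite{KP}.

\begin{lem}\label{l-int}
Let $g$ be a polynomial of degree at most $d_1+\dots+d_n$ over any field, and let $A_i$ be a subset of the field with $|A_i|=d_i+1$. The coefficient of $x_1^{d_1}\cdots x_n^{d_n}$ in $g$ is
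\[
\sum_{y\in A_1\times\dots\times A_n}\frac{g(y)}{\prod_{i=1}^n\prod_{z\in A_i\setminus\{y_i\}}(y_i-z)} .
\]
\end{lem}

Every $g\in\FF_p[x]$ has a unique expansion
\[
g=\sum_{\rho\in\{0,\dots,q-1\}^n}x^\rho g_\rho(x)^q=\sum_\rho x^\rho g_\rho(x_1^q,\dots,x_n^q).
\]
We call the $g_\rho$ the \emph{components} of $g$. They generate the Frobenius root of $(g)$ studied in \cite{BMS}.

\begin{lem}\label{l-comp}
If $g\in(f_1^q,\dots,f_t^q)$, then every component of $g$ lies in $(f_1,\dots,f_t)$. In particular, let $a\ge1$ and $m=M(a,q)$. Then every component of a multiple of $\Delta_n^a$ vanishes whenever $m+1$ of the variables coincide.
\end{lem}
\begin{proof}
If $g=\sum f_i^qh_i$, then $g_\rho=\sum f_i(h_i)_\rho$. For the second claim, $\Delta_n^a$ is divisible by $\Delta(S)^a$ for each $S\subseteq[n]$ with $|S|=m+1$, and Lemma \ref{l-shift}(iii) applies to $\Delta(S)^a$.
\end{proof}

The next lemma is due to Kleitman and Lov\'asz; see \cite{Lov}. We include the argument to make clear that it works in characteristic $p$.

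\begin{lem}\label{l-KL}
Let $f$ be a polynomial in $x_1,\dots,x_n$ over an infinite field. If $f$ vanishes at every point with at most $r$ distinct coordinates, then $f$ lies in the ideal generated by the $\Delta(S)$ with $|S|=r+1$.
\end{lem}
\begin{proof}
We use induction on $n$. If $n\le r$ then $f=0$, and if $r=0$ then the ideal contains $1$. So let $n>r\ge1$. For $T\subseteq[n-1]$, let $f_T$ be obtained from $f$ by setting $x_i=x_n$ for all $i\in T$. By induction, $f_T$ lies in the ideal when $T\ne\varnothing$.

It remains to treat $g=\sum_T(-1)^{|T|}f_T$. This vanishes when $x_i=x_n$ for any $i<n$, so $g=h\prod_{i<n}(x_i-x_n)$. If $y_1,\dots,y_{n-1}$ take at most $r-1$ values, then $g(y_1,\dots,y_{n-1},x_n)$ is identically zero. By induction, the coefficients of $h$ as a polynomial in $x_n$ lie in the ideal generated by the $\Delta(S')$ with $S'\subseteq[n-1]$ and $|S'|=r$. Finally, $\Delta(S')\prod_{i<n}(x_i-x_n)$ is a multiple of $\Delta(S'\cup\{n\})$.
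\end{proof}

For $k\ge0$ and an interval $G\subseteq[n]$, define polynomials with integer coefficients by
\[
\Pi_k:=\prod_{1\le i<j\le n}\ \prod_{t=-k}^{k-1}(x_j-x_i-t),\qquad
\Pi_{k,G}:=\prod_{i<j,\ i,j\in G}(x_j-x_i-k).
\]
Their top degree parts are $\Delta_n^{2k}$ and $\pm\Delta(G)$. Given $y\in\ZZ^n$, list the indices $1,\dots,n$ in order of increasing $y_i$, breaking ties by increasing index. Cut the list between any two neighbors whose $y$-values do not differ by exactly $k$. We call the pieces the \emph{runs} of $y$.

The first part of the following lemma is an equal parameter form of the tournament lemma of Gessel and Xin \cite[Lemma 4.2]{GX}. The extremal case of a single run corresponds to \cite[Lemma 3.2]{LXZ}.

\begin{lem}\label{l-runs}
Suppose that $y\in\ZZ^n$ has $R$ runs and that $\Pi_k(y)\ne0$ in $\ZZ$.
\begin{itemize}
\item[\rm(i)] The indices increase along each run, and the gap between consecutive runs is at least $k+1$. Hence $\max y_i-\min y_i\ge k(n-1)+R-1$.
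\item[\rm(ii)] If also $\Pi_{k,G}(y)\ne0$, then no run contains two elements of $G$.
\end{itemize}
\end{lem}
\begin{proof}
Let $j$ come directly after $i$ in the list. If $i<j$, then $y_j-y_i\ge k$. If $i>j$, then $y_j-y_i\ge k+1$; for $k=0$ this comes from the rule for ties. This proves (i). Since $G$ is an interval, an increasing run with two elements of $G$ has two adjacent elements of $G$, and they make $\Pi_{k,G}$ vanish.
\end{proof}

\section{Vanishing coefficients and the proof of Main Lemma 1}

\begin{lem}\label{l-van}
Let $f\in\FF_p[x_1,\dots,x_n]$ vanish at every point of $\overline{\FF}_p^{\,n}$ with at most $s$ distinct nonzero coordinates. Put $d=k(n-1)+s$. Then
\[
\Delta_n^{2k}f\in(x_1^{d+1},\dots,x_n^{d+1}).
\]
\end{lem}
\begin{proof}
Apply Lemma \ref{l-KL} with $r=s+1$ to $f(x_1-x_0,\dots,x_n-x_0)$, and then set $x_0=0$. This shows that $f$ lies in the ideal generated by the polynomials
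\[
\Delta(S)\ \text{ with }|S|=s+2,\qquad\qquad \Delta(S)\prod_{i\in S}x_i\ \text{ with }|S|=s+1,
\]
where $S\subseteq[n]$. These have integer coefficients, so it is enough to prove the assertion for them over $\mathbb Q$. By symmetry we may take $S=\{1,\dots,|S|\}$. By Lemma \ref{l-int}, it then suffices to show that $\Pi_k\Pi_{k,S}$ in the first case, and $\Pi_k\Pi_{k,S}\prod_{i\in S}x_i$ in the second, vanishes on $\{0,\dots,d\}^n$.

Let $y$ be a point of this grid at which $\Pi_k\Pi_{k,S}$ is nonzero. By Lemma \ref{l-runs}, the number of runs satisfies $|S|\le R\le s+1$. This settles the first case. In the second case $R=s+1$, so $\min y_i=0$ and every run meets $S$. Runs are increasing and $S$ consists of the smallest indices, so the first run begins with some $i\in S$. Thus $y_i=0$.
\end{proof}

\begin{proof}[Proof of Main Lemma 1]
For $a=0$ the claim is the degree bound $E(2kq,n)\ge kq(n-1)$. Let $a\ge1$. Since $E(a,b)<q$, we may form the polynomial
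\[
g=(x_1\cdots x_n)^{q-E(a,b)}\Delta_n^a .
\]
By the definition of $E(a,b)$, we have $g\in(x_i^q:i\in T)$ for every $T$ with $|T|=b$. By Lemma \ref{l-comp}, each component $g_\rho$ vanishes when $b$ variables are zero, and also when $m+1$ variables coincide.

As $n=sm+b$, one of these two things happens at every point with at most $s$ distinct nonzero coordinates. So Lemma \ref{l-van} applies to each $g_\rho$, and with $d=k(n-1)+s$ we get
\[
\Delta_n^{2kq}g=\sum_\rho x^\rho(\Delta_n^{2k}g_\rho)^q\in\big(x_1^{(d+1)q},\dots,x_n^{(d+1)q}\big).
\]
Therefore every monomial of $\Delta_n^{2kq+a}$ has an exponent that is at least $dq+E(a,b)$.
\end{proof}

\section{Proof of Main Lemma 2}

In this section $m$ is finite, $n=sm+b$, and $\lambda$ is given by \eqref{e-lambda}. Let $V$ be the space of Laurent polynomials over $\FF_p$ whose exponent vectors lie in $\frac1mP_n$ and which vanish whenever $m+1$ variables coincide. By (P1), every integer vector $\gamma\in\frac1mP_n$ satisfies
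\begin{equation}\label{e-box}
|\gamma_i|\le s .
\end{equation}
For $f\in V$, let $\ell(f)$ be the sum of the coefficients of $x^\gamma$ over the distinct rearrangements $\gamma$ of $\lambda$. We will show that $\CT(D_n^kf)$ is a nonzero multiple of $\ell(f)$ when $kn+s<p$.

\begin{lem}\label{l-face}
Let $(C_1,\dots,C_{s+1})$ be an ordered partition of $[n]$ with block sizes $m,\dots,m,b$. For an integer vector $\gamma\in\frac1mP_n$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\gamma(C_1\cup\dots\cup C_l)=l(n-lm)$ for $l=1,\dots,s$;
\item[\rm(ii)] $\gamma$ equals $-s$ on $C_{s+1}$, and on each $C_l$ with $l\le s$ it has $b$ entries $s-2l+2$ and $m-b$ entries $s-2l+1$.
\end{itemize}
\end{lem}
\begin{proof}
Summing the entries shows that (ii) implies (i). Assume (i). Then $m\gamma$ lies on the face described in (P2). By (P1), each entry of $\gamma$ differs by less than $1$ from the mean of its block. This mean is $s-2l+1+b/m$ on $C_l$ for $l\le s$, and is $-s$ on $C_{s+1}$. Since the entries are integers, (ii) follows.
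\end{proof}

A vector satisfying (ii) is a rearrangement of $\lambda$. Each rearrangement satisfies (ii) for exactly one such ordered partition.

\begin{lem}\label{l-ct}
For $f\in V$ we have $\CT f=\pm\ell(f)$, with a sign depending only on $n$ and $m$.
\end{lem}
\begin{proof}
By \eqref{e-box}, $(x_1\cdots x_n)^sf$ is a polynomial, and it is homogeneous of degree $ns$. Apply Lemma \ref{l-int} with every $A_i$ equal to a set $\{z_1,\dots,z_{s+1}\}$ of indeterminates. We get
\begin{equation}\label{e-grid}
\CT f=\sum_{\varphi:[n]\to[s+1]}f(z_{\varphi(1)},\dots,z_{\varphi(n)})\prod_{i=1}^n\prod_{j\ne\varphi(i)}\frac1{1-z_j/z_{\varphi(i)}} .
\end{equation}
Only maps $\varphi$ whose fibers have at most $m$ elements contribute. Fix one, and put $T_l=\{i:\varphi(i)\le l\}$ for $l=1,\dots,s$. Then $|T_l|\le lm<n$.

Expand in the variables $t_l=z_{l+1}/z_l$. A factor with $j>\varphi(i)$ is a power series with constant term $1$. A factor with $j<\varphi(i)$ is $-t_j\cdots t_{\varphi(i)-1}$ times such a series. A monomial $x^\gamma$ of $f$ becomes $\prod_lt_l^{-\gamma(T_l)}$. So $x^\gamma$ contributes its coefficient times
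\[
(-1)^{\sum_i(\varphi(i)-1)}\prod_{l=1}^st_l^{\,l(n-|T_l|)-\gamma(T_l)}
\]
times a power series with constant term $1$. The exponents are nonnegative, because
\[
\gamma(T_l)\le\frac{|T_l|(n-|T_l|)}m\le l(n-|T_l|).
\]

We may therefore set all $t_l=0$ in \eqref{e-grid}. A pair $(\varphi,\gamma)$ survives exactly when $|T_l|=lm$ and $\gamma(T_l)=l(n-lm)$ for all $l$. All surviving pairs have the same sign. By Lemma \ref{l-face}, they correspond bijectively to the rearrangements of $\lambda$ that occur in $f$.
\end{proof}

The next argument produces the difference two condition of Feigin and Stoyanovsky \cite{FS}.

\begin{lem}\label{l-sym}
Let $p>n$. If $g\in V$ is symmetric and $\CT g=0$, then $g=0$.
\end{lem}
\begin{proof}
By Lemma \ref{l-ct}, $\ell(g)=0$. The number of rearrangements of $\lambda$ is prime to $p$, so $x^\lambda$ does not occur in $g$. Suppose that $g\ne0$, and choose a weakly decreasing exponent $\gamma$ of $g$ with $\sum\gamma_i^2$ maximal.

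Assume that $\gamma_i-\gamma_{i+m}\le1$ for some $i$, and set $x_i=\dots=x_{i+m}$ in $g$. Among integer vectors of length $m+1$ with a given sum, those whose entries differ by at most $1$ are the only minimizers of the sum of squares. By the choice of $\gamma$, the only monomials of $g$ that merge with $x^\gamma$ are thus obtained by rearranging $\gamma_i,\dots,\gamma_{i+m}$. They have equal coefficients and their number is prime to $p$, so they do not cancel. This contradicts $g\in V$.

Hence $\gamma_i-\gamma_{i+m}\ge2=\lambda_i-\lambda_{i+m}$ for all $i\le n-m$. With \eqref{e-box}, this forces the last $b$ entries of $\gamma$ to be $-s$. For $l=1,\dots,s$, let $\delta_l$ be the sum of $\gamma-\lambda$ over the positions $(l-1)m+1,\dots,lm$. Then $\delta_1\ge\dots\ge\delta_s$ and $\sum\delta_l=0$, so all partial sums of the $\delta_l$ are nonnegative. That is,
\[
\gamma([lm])\ge\lambda([lm])=l(n-lm).
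\]
Since $\gamma\in\frac1mP_n$, equality holds. Lemma \ref{l-face} now gives $\gamma=\lambda$, a contradiction.
\end{proof}

Divide $[n]$ into consecutive intervals $G_1,\dots,G_m$, the first $b$ of size $s+1$ and the others of size $s$. Put
\[
f_0:=\prod_{l=1}^m\ \prod_{i<j,\ i,j\in G_l}\Big(1-\frac{x_i}{x_j}\Big).
\]
Up to the factor $\prod_l|G_l|!$, the number $\CT(D_n^kf_0)$ is a special case of the multi-component constant term of Baker and Forrester \cite{BF}, evaluated by Baratta \cite{Bar} and, in greater generality, by Zhou \cite{Zhou}. We need only its nonvanishing modulo $p$. We prove this directly, by the method of \cite{KP,KNPV}.

\begin{lem}\label{l-f0}
We have $f_0\in V$ and $\CT f_0=1$. If $k\ge1$ and $kn+s<p$, then $\CT(D_n^kf_0)\ne0$ in $\FF_p$.
\end{lem}
\begin{proof}
No nonempty product of ratios $x_i/x_j$ with $i<j$ equals $1$, so $\CT f_0=1$. Among any $m+1$ indices two lie in the same $G_l$, which gives the required vanishing. For $T\subseteq[n]$ put $\tau_l=|G_l\cap T|$ and $\tau_l'=|G_l\setminus T|$. The sizes $|G_l|$ differ by at most $1$, so $(\tau_l-\tau_{l'})(\tau'_l-\tau'_{l'})\le0$ for all $l,l'$. By Chebyshev's sum inequality, each exponent $\gamma$ of $f_0$ satisfies
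\[
\gamma(T)\le\sum_l\tau_l\tau_l'\le\frac{|T|(n-|T|)}m .
\]
Thus $f_0\in V$.

For the last claim we work over $\mathbb Q$. Name the elements of $G_l$ in increasing order as $(l,j)$, where $0\le j<|G_l|$. Up to sign, $\CT(D_n^kf_0)$ is the coefficient of the top degree monomial $\prod x_{(l,j)}^{k(n-1)+j}$ in $\Pi:=\Pi_k\prod_l\Pi_{k,G_l}$. Put $\pi(l,j)=k(jm+l-1)+j$, and apply Lemma \ref{l-int} with
\[
A_{(l,j)}=\{0,1,\dots,k(n-1)+|G_l|-1\}\setminus\{\pi(l,j'):j<j'<|G_l|\}.
\]
This set has $k(n-1)+j+1$ elements, as required.

Let $y$ be a grid point with $\Pi(y)\ne0$. Since $|G_1|=s+1$, Lemma \ref{l-runs} shows that there are exactly $s+1$ runs, that the gaps between them are exactly $k+1$, and that the values range from $0$ to $k(n-1)+s$. The largest value is available only to $G_1\cup\dots\cup G_b$. The last run is increasing, so it lies in this union and has at most $b$ elements. Every other run has at most $m$ elements.

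As $n=sm+b$, all these bounds are attained. Hence the values of $y$ on $G_l$ are the numbers $\pi(l,j)$ in some order. The definition of $A_{(l,j)}$ then forces $y_{(l,j)}=\pi(l,j)$, successively for $j=0,1,\dots$.

Conversely, $\Pi$ is nonzero at this point. Two indices $i<i'$ in the same run lie in different intervals $G_l$ and have $y_{i'}-y_i\ge k$, while values in different runs differ by more than $k$. So the sum in Lemma \ref{l-int} has exactly one nonzero term. Every linear factor in its numerator and denominator is a nonzero integer of absolute value at most $kn+s<p$. The integer $\CT(D_n^kf_0)$ is therefore prime to $p$.
\end{proof}

\begin{lem}\label{l-key}
If $k\ge0$, $kn+s<p$, $f\in V$ and $\ell(f)\ne0$, then $\CT(D_n^kf)\ne0$.
\end{lem}
\begin{proof}
By Lemma \ref{l-ct}, $\CT f\ne0$, which settles $k=0$. If $k\ge1$, then $p>n$. By Lemma \ref{l-sym}, the average of $f-(\CT f)f_0$ over the symmetric group is zero. Since $D_n$ is symmetric,
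\[
\CT(D_n^kf)=\CT f\cdot\CT(D_n^kf_0),
\]
and this is nonzero by Lemma \ref{l-f0}.
\end{proof}

\begin{proof}[Proof of Main Lemma 2]
Let $B$ be the partition of $[n]$ into the blocks of $\lambda$, and put $w=(u,u',\dots,u',u)$. By \eqref{e-z} we have $-v=\eta z_B-w$. So $\pm v\in\eta P_n$ by (P1) and (P2).

The entries of $u$ and $u'$ are bounded in absolute value by $(b-1)\eta$ and $(m-b-1)\eta$ respectively. From one block to the next, $-m\eta\lambda$ increases by $m\eta$ if $b<m$, and by $2m\eta$ if $b=m$. Therefore
\begin{equation}\label{e-sep}
v_i<v_j\quad\text{whenever $i$ lies in an earlier block than $j$.}
\end{equation}
In particular the maximum of $v$ is attained on the last block, and it equals $sm\eta+\max_iu_i$.

Now define
\[
f:=\sum_{\gamma\in\ZZ^n}c(a;v+q\gamma)\,x^\gamma .
\]
Since $q-m\eta=am/2$, we have $v+q\lambda=\frac a2z_B+w$. By (P3), the coefficient of $x^\lambda$ in $f$ is a product of factors $c(a;u)$ and $c(a;u')$, so it is nonzero.

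We check that $f\in V$. It is a Laurent monomial times a component of $\Delta_n^a$, so by Lemma \ref{l-comp} it vanishes when $m+1$ variables coincide. If $x^\gamma$ occurs in $f$, then
\begin{equation}\label{e-split}
q\gamma=(v+q\gamma)+(-v)\in\frac a2P_n+\eta P_n=\frac qmP_n .
\end{equation}

Suppose further that this $\gamma$ is a rearrangement of $\lambda$. Let $T=\{i:\gamma_i\ge t\}$ for some $t$. By \eqref{e-z}, $\gamma(T)=|T|(n-|T|)/m$. So both summands in \eqref{e-split} attain their upper bounds on $T$. In particular, $T$ maximizes $-v(T)$ among sets of its size. That size is the size of an initial union of blocks of $B$, so \eqref{e-sep} gives $T=\{1,\dots,|T|\}$. As $t$ was arbitrary, $\gamma=\lambda$. Hence $\ell(f)\ne0$.

Finally, $\Delta_n^{2kq+a}=\Delta_n^{2k}(x_1^q,\dots,x_n^q)\,\Delta_n^a$ over $\FF_p$. Therefore
\[
c(2kq+a;v)=\sum_{\gamma}c(2k;-\gamma)\,c(a;v+q\gamma)=\pm\CT(D_n^kf),
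\]
which is nonzero by Lemma \ref{l-key}.
\end{proof}

\section{Concluding Remark}

The Main Theorem also determines $\nu_f(q)$ for the arrangements of the monomial complex reflection groups. These are defined by $f=(x_1\cdots x_n)^\varepsilon\prod_{i<j}(x_i^l-x_j^l)$ with $p\nmid l$, and $f^a\notin\mm^{[q]}$ if and only if $\varepsilon a+lE(a,n)<q$.

Theorems \ref{t-A} and \ref{t-BD} suggest that, for a good prime $p$, the arrangement of any irreducible Weyl group with Coxeter number $h$ has $F$-pure threshold $\theta_h$. We have not proved this for the exceptional types.

\end{document}
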